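\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

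\title{Embedding problems of height one over affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finite group scheme in characteristic $p$, and $N$ a normal subgroup of height one which is killed by the characters of $G^0$. We show that a saturated $G/N$-torsor on a smooth affine curve lifts to a saturated $G$-torsor as soon as it lifts at all. We deduce Abhyankar's conjecture for the finite group schemes, with arbitrary group of components, whose identity component has no characters and has height one modulo a solvable subgroup. The proofs work for every $p$ and use no classification of simple Lie algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent\textbf{1. Abhyankar's conjecture.}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $U$ be the complement of $n\geq 1$ points in a smooth, connected, projective $k$-curve $X$ of genus $g$ and $p$-rank $\gamma$. For a finite group $\Gamma$, write $p(\Gamma)$ for the subgroup generated by its Sylow $p$-subgroups. The following was conjectured by Abhyankar and proved by Raynaud \cite{Ray} and Harbater \cite{Har}.

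\begin{theorem}\label{thm:RH}
A finite group $\Gamma$ is the Galois group of a connected \'etale cover of $U$ if and only if $\Gamma/p(\Gamma)$ can be generated by $2g+n-1$ elements.
\end{theorem}

Behind this theorem lies the study of \emph{embedding problems}: one asks whether a given cover with group $\Gamma/\Delta$ is dominated by a connected cover with group $\Gamma$. Serre studied solvable kernels \cite{Ser}, and Pop solved the problem for all kernels with $\Delta=p(\Delta)$ \cite{Pop}.\\

\noindent\textbf{2. Inseparable torsors.}
Torsors under finite group schemes which need not be \'etale are classified by Nori's fundamental group scheme $\pi(U)$ \cite{Nor}, and the same questions can be put to it. Otabe asked whether an infinitesimal group scheme is a quotient of $\pi(U)$ whenever its character group embeds in $(\mathbb Q_p/\mathbb Z_p)^{\gamma+n-1}$ \cite[Question 3.3]{Ot1}. He proved this for nilpotent groups and for certain Frobenius kernels. In \cite{Ot2} he treated embedding problems for infinitesimal groups with solvable kernel, and left open the case of a non-solvable kernel. Otabe, Tonini and Zhang then realized every non-abelian simple infinitesimal group over $\mathbb A^1$ when $p>5$, by going through the classification of simple Lie algebras \cite[Theorem 1.4]{OTZ}.

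These results concern connected groups. A general finite group scheme $G$ is a semidirect product $G^0\rtimes\Gamma$. A $G$-torsor consists of a $\Gamma$-cover, which is in general wildly ramified at infinity, and of an equivariant $G^0$-torsor on that cover. The methods above rely on convenient subgroups of $G^0$ or on gradings and filtrations of its Lie algebra, and $\Gamma$ need not preserve any of these (Example \ref{ex:simple}).\\

\noindent\textbf{3. Embedding problems.}
Our main result deals with kernels of height one. This covers all infinitesimal minimal normal subgroups. Nothing is assumed about the quotient or about the ramification of the given torsor.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a finite $k$-group scheme and $N$ a normal subgroup of height one on which every character of $G^0$ is trivial. If a surjection $\pi(U)\to G/N$ lifts to a homomorphism $\pi(U)\to G$, then it lifts to a surjection $\pi(U)\to G$.
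\end{theorem}

In particular, all split embedding problems with such a kernel can be solved. This extends Theorem \ref{thm:RH} to a large class of groups which are neither \'etale nor connected.

\begin{theorem}[Corollary \ref{cor:abhyankar}]\label{thm:intro2}
Let $G$ be a finite $k$-group scheme with group of components $\Gamma$. Suppose that $G^0$ has no nontrivial character, and that $G^0/S$ has height one for some solvable subgroup $S\subset G^0$ which is normal in $G$. Then $G$ is a quotient of $\pi(U)$ if and only if $\Gamma/p(\Gamma)$ can be generated by $2g+n-1$ elements.
\end{theorem}

Corollary \ref{cor:characters} is a variant which allows characters. The special case $\Gamma=1$ of these statements contains the theorem of \cite{OTZ}, for all $p$ and all $U$.\\

\noindent\textbf{4. Lie algebras over a local field.}
The lifts in Theorem \ref{thm:intro} are obtained from connections with vanishing $p$-curvature, with values in a twisted form of $\Lie N$. We build families of such connections whose dimension grows with the order of the pole at one point $\xi\in X\setminus U$. We arrange that only a subfamily of bounded dimension fails to enlarge the monodromy group. For this we need a non-semisimple element of the twisted Lie algebra which is rational over the local field at $\xi$ and which survives small changes of the twist. Such elements are ultimately supplied by the following result.

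\begin{theorem}[Theorem \ref{thm:toral}]
A nonzero finite-dimensional restricted Lie algebra over $k((\tau))$ with no nonzero abelian ideal contains an element $h\neq0$ with $h^{[p]}=h$.
\end{theorem}

This is an analogue of the isotropy of semisimple groups over $k((\tau))$. The proof combines a maximal norm, in the spirit of Bruhat--Tits theory, with the argument of Kreknin \cite{Kre} and Winter \cite{Win} on cyclically graded Lie algebras.\\

\noindent\textbf{5. What remains open.}
We do not determine all finite quotients of $\pi(U)$, and we do not answer Otabe's question in arbitrary height. We do not know whether the homomorphism $\pi(U)\to G$ in Theorem \ref{thm:intro} always exists. For Otabe's question this is now the only missing step, see Remark \ref{rem:projective}.

\section*{Notation}
We keep $k$, $X$, $U$ as above and fix a base point in $U(k)$ and a point $\xi\in X\setminus U$. We write $F=k(X)$, choose a uniformizer $\tau\in F$ at $\xi$, and put $K=k((\tau))$. Subgroups are closed subgroup schemes, a character is a homomorphism to $\Gm$, and a group has \emph{height one} if it is killed by Frobenius. Lie algebras over a field are finite-dimensional, and Lie algebras over a curve are locally free of finite rank. In a restricted Lie algebra, $\langle x\rangle$ is the span of the $x^{[p]^i}$ with $i\geq0$, and $C(\cdot)$ denotes a centralizer.

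\section{Background}

We recall how torsors under groups of height one are described by connections, and collect the facts about tori in restricted Lie algebras that we need. General references for the latter are \cite{DG} and \cite{SF}.

\subsection{Saturated torsors}

Let $G$ be a finite $k$-group scheme. By \cite[Chapter II]{Nor}, homomorphisms $\pi(U)\to G$ correspond to pointed $G$-torsors on $U$. The image of such a homomorphism is the smallest subgroup to which the pointed torsor reduces. A torsor is called \emph{saturated} if it has no reduction to a proper subgroup, that is, if the homomorphism is surjective. A saturated torsor has no such reduction over any extension field of $k$ either, as one sees by spreading out a reduction and specializing it.

\subsection{Restricted Lie algebras}

The functor $\Lie$ is an equivalence between groups of height one and restricted Lie algebras \cite[II, \S7, 4.1]{DG}. A \emph{torus} is an abelian restricted Lie algebra which is spanned by its $p$-th powers. Tori correspond to groups of multiplicative type. Over a separable closure, a torus has a basis of \emph{toral} elements, meaning that $h^{[p]}=h$, and its restricted modules are sums of weight spaces. In particular, an ideal which is a torus is central. For any $x$ and any large $m$, the algebra $\langle x^{[p]^m}\rangle$ is a torus.

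\begin{lemma}\label{lem:layer}
Let $J$ be a restricted Lie algebra over a field and $\ft$ a maximal torus of $J$. If $J''\subset J'$ are restricted ideals and $J'/J''$ is a torus, then $J'\subset\ft+J''$.
\end{lemma}

\begin{proof}
As $J'/J''$ is central in $J/J''$, it is the image of $J'\cap C(\ft)$. For $y\in J'\cap C(\ft)$ and large $m$, maximality gives $y^{[p]^m}\in\ft$. These powers span $J'/J''$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\fs$ be a torus and $L$ a restricted Lie algebra over a field. The scheme of restricted homomorphisms $\fs\to L$ is smooth.
\end{lemma}

\begin{proof}
After extending the field, we must lift tuples of commuting toral elements along a square-zero extension of rings. Let $h$ be any lift of the first element. Then $z=h^{[p]}-h$ commutes with $h$ and $z^{[p]}=0$, so $h+z$ is a toral lift. Its centralizer is the image of the idempotent $1-\ad(h+z)^{p-1}$. We can therefore lift the next element inside this centralizer, and continue.
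\end{proof}

\subsection{Dormant forms}\label{sec:dormant}

Let $\varphi\colon\tilde X\to X$ be the normalization of $X$ in $F^{1/p}$, which is the relative Frobenius of $\tilde X$, and let $\tilde U=\varphi^{-1}(U)$. Let $\fl$ be a restricted Lie algebra over $U$ and $R$ a $k$-algebra. The bundle $\varphi^*\fl$ has a canonical connection $\nabla$.

\begin{definition}
A \emph{dormant form} over $R$ is an element $A$ of $\Gamma(\tilde U,\varphi^*\fl\otimes\Omega^1_{\tilde U})\otimes_kR$ such that $\nabla+A$ has zero $p$-curvature in $\Gamma(\tilde U,\varphi^*\fl\otimes(\Omega^1_{\tilde U})^{\otimes p})\otimes_kR$.
\end{definition}

Suppose that $P$ is a $G$-torsor on $U$, that $N\subset G$ is normal of height one, and that $\fl$ is the twist of $\Lie N$ by $P$. Adding a dormant form $A$ to the canonical connection of $\varphi^*P_R$ gives a connection with zero $p$-curvature which respects the algebra structure and the $G$-action. By Cartier descent \cite[Theorem 5.1]{Kat} it defines a $G$-torsor $P_A$ on $U_R$, with
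\[
\varphi^*P_A=\varphi^*P_R,\qquad P_A/N=(P/N)_R,\qquad P_0=P_R.
\]
This construction commutes with base change in $R$.

We will compute near $\xi$. Put $s=\tau^{1/p}$, $\partial=d/ds$ and $L=\fl_K$. For $A\in L\otimes_KR((s))$, the $p$-curvature of $\nabla+A\,ds$ is $\psi(A)\,ds^{\otimes p}$, where $\psi(A)=(\partial+A)^{[p]}$. We have
\begin{equation}\label{eq:horizontal}
(\partial+\ad A)\psi(A)=0,\qquad(\partial+\ad A)^p=\ad\psi(A).
\end{equation}
By Jacobson's formula, $\psi(A)$ is the sum of $\partial^{p-1}A$, of $A^{[p]}$, and of iterated brackets of $A$ and its derivatives. So if $A$ has coefficients in an ideal $\fm\subset R$ and $B$ has coefficients in an ideal $I\subset\fm$, then
\begin{equation}\label{eq:linear}
\psi(A+B)\equiv\psi(A)+\partial^{p-1}B\pmod{\fm I}.
\end{equation}
If $y$ is killed by $\partial+\ad A$, then so are the $y_i=y^{[p]^i}$, and for $f_i\in R((s))$ the same formula gives
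\begin{equation}\label{eq:abelian}
\psi\Big(A+\sum f_iy_i\Big)=\psi(A)+\sum\big(f_i^p\,y_{i+1}+\partial^{p-1}(f_i)\,y_i\big).
\end{equation}
Finally, note that $\partial^{p-1}(s^{p-1})=-1$, and that the kernel of $\partial^{p-1}$ on $k[[s]]$ is the image of $\partial$.

\section{Restricted Lie algebras over \texorpdfstring{$k((\tau))$}{k((t))}}

\subsection{Existence of toral elements}

The first lemma is a form of the solvability criterion of \cite{Kre} and \cite{Win}. We include the short proof.

\begin{lemma}\label{lem:kreknin}
Let $M$ be a Lie algebra over $k$, graded by $\mathbb R/\mathbb Z$. If $\ad x$ is nilpotent for every $x$ of degree zero, then $M$ is solvable.
\end{lemma}

\begin{proof}
Otherwise, passing to the last term of the derived series, we may assume that $M=[M,M]\neq0$. Index the graded pieces by $(0,1]$, so that $M_1$ is the piece of degree zero. Let $r$ be the largest index such that $M$ is generated by the $M_j$ with $j\geq r$. By Engel's theorem $M\neq M_1$, so $r<1$. Let $M'$ be the subalgebra generated by the $M_j$ with $j>r$. It contains $M_1$. Since $M=\sum_{j\geq r}[M,M_j]$, we have
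\[
M_r=\sum_{r\leq j\leq1}[M_{1+r-j},M_j]\subset M'+[M_1,M_r].
\]
By Engel's theorem, $M_1$ acts nilpotently on $M_r/(M_r\cap M')$, so this quotient is zero. Hence $M=M'$, against the choice of $r$.
\end{proof}

\begin{theorem}\label{thm:toral}
Let $L\neq0$ be a restricted Lie algebra over $K$ with no nonzero abelian ideal. Then $L$ contains a nonzero toral element.
\end{theorem}

\begin{proof}
Let $v$ be the valuation of $K$, with $v(\tau)=1$. Consider the additive ultrametric norms $w\colon L\to\mathbb R\cup\{\infty\}$ on the $K$-vector space $L$ which satisfy
\[
w([x,y])\geq w(x)+w(y).
\]
Such norms exist: subtract a large constant from any norm. We claim that there is a maximal one. Let $(w_\alpha)$ be a chain, with supremum $w_\infty$. The set $I=\{x: w_\infty(x)=\infty\}$ is an ideal. The eigenvalues of $\ad x$ have valuation at least $w_\alpha(x)$ for all $\alpha$, so $\ad x$ is nilpotent for $x\in I$. Thus $I$ is nilpotent, hence zero. So $w_\infty$ is again one of our norms, and Zorn's lemma applies.

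Let $w$ be maximal, and put
\[
\bar L=\bigoplus_{0<r\leq1}\{w\geq r\}/\{w>r\}.
\]
This is an $\mathbb R/\mathbb Z$-graded Lie algebra over $k$, where brackets are divided by $\tau$ when the degrees add up to more than $1$. As $K$ is complete and discretely valued, $w$ has an orthogonal basis. So $\dim_k\bar L=\dim_KL$, and any lift $(e_i)$ of a homogeneous basis of $\bar L$ is an orthogonal basis of $L$.

Suppose that $\bar L$ has a nonzero graded abelian ideal. Choose $(e_i)$ so that the $e_i$ with $i$ in some set $E$ reduce to a basis of this ideal. Write $[e_i,e_j]=\sum c_{ij}^le_l$. The condition on $w$ reads
\[
v(c_{ij}^l)+w(e_l)\geq w(e_i)+w(e_j).
\]
When equality holds, $i$ and $j$ are not both in $E$, and if one of them is in $E$ then so is $l$. We can therefore add a small positive constant to the $w(e_i)$ with $i\in E$, which contradicts maximality. It follows that $\bar L$ is not solvable.

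By Lemma \ref{lem:kreknin} there is an $x\in L$ with $w(x)=0$ such that $\ad x$ is not nilpotent on $\bar L$. The $k[[\tau]]$-span $\mathfrak a$ of the operators $(\ad x)^{p^i}$ is bounded, so it is free of finite rank. It is commutative and stable under $p$-th powers. The $p$-th power map of $\mathfrak a/\tau\mathfrak a$ is not nilpotent, since $\tau\mathfrak a$ acts trivially on $\bar L$. As $k$ is algebraically closed, the equation $a^p=a$ has a nonzero solution in $\mathfrak a/\tau\mathfrak a$. This equation is \'etale, so the solution lifts to $\mathfrak a$. Finally, $\ad$ is injective on $L$ and its image contains $\mathfrak a$.
\end{proof}

\subsection{Escaping from a subalgebra}

Let $L$ be a restricted Lie algebra over $K$, viewed as an affine space, and let $\fh$ be a restricted subalgebra. We use the same letters for their scalar extensions. Since $K$ is complete, a smooth connected $K$-variety with a rational point is geometrically integral and has a dense set of rational points.

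\begin{definition}
An \emph{invariant subvariety} of $L$ is a smooth, connected, locally closed subscheme $Y\subset L$ with $Y(K)\neq\emptyset$, to which the vector field $y\mapsto[x,y]$ is tangent for every $x\in L$. It \emph{escapes} $\fh$ if its generic point $y\in L\otimes K(Y)$ satisfies
\[
y\notin\fh+\langle y^{[p]}\rangle.
\]
\end{definition}

\begin{proposition}\label{prop:dichotomy}
Suppose that no invariant subvariety escapes $\fh$. Then over some extension field of $K$ there is a torus $\ft$ with $L=\fh+\ft$.
\end{proposition}

\begin{proof}
\emph{Step 1: families of tori.} Let $\fs\subset L$ be a torus. Let $B$ be the connected component of the inclusion in the scheme of injective restricted homomorphisms $\fs\to L$. It is smooth by Lemma \ref{lem:smooth}. Put $L_\eta=L\otimes K(B)$, and let $\fs_\eta\subset L_\eta$ be the image of the generic homomorphism. Conjugation by $x\in L$ defines a vector field $\delta_x$ on $B$. The operator $D_x=\delta_x-\ad x$ on $L_\eta$ kills the image of $\fs$, and satisfies
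\[
D_x[y,z]=[D_xy,z]+[y,D_xz],\qquad D_x(y^{[p]})=(\ad y)^{p-1}D_xy.
\]
Call a subspace of $L_\eta$ \emph{stable} if all the $D_x$ preserve it. For instance, $C(\fs_\eta)$ is stable. We make two claims.
\begin{enumerate}
\item[(a)] If $E$ is stable and $E'\subset L_\eta$ is a restricted subalgebra which contains $y^{[p]}$ for all geometric points $y$ of $E$, then $E\subset\fh+E'$.
\item[(b)] If $J$ is a stable, solvable, restricted subalgebra of $L_\eta$ and $\ft$ is a maximal torus of $J$, then $J\subset\fh+\ft$.
\end{enumerate}

For (a), spread $E$ out to a subbundle of $B^\circ\times L$, with $B^\circ\subset B$ open and dense. Stability says that the vector fields $(\delta_x,[x,\cdot\,])$ are tangent to its total space. So the smooth locus of the closure of its image in $L$ is an invariant subvariety. It does not escape $\fh$, so the generic vector $y$ of $E$ lies in $\fh+\langle y^{[p]}\rangle\subset\fh+E'$. This gives (a).

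For (b), let $J'$ be the restricted subalgebra generated by $[J,J]$. Filter $J/J'$ by the spans of its iterated $p$-th powers, and repeat with $J'$ in place of $J$. We get a finite chain $J=J_0\supset J_1\supset\dots\supset0$ of stable restricted ideals, in which each $J_i/J_{i+1}$ is either abelian with zero $p$-map or a torus. In the first case $J_i\subset\fh+J_{i+1}$ by (a). In the second case $J_i\subset\ft+J_{i+1}$ by Lemma \ref{lem:layer}. This gives (b).

\emph{Step 2: the choice of $\fs$.} Among the tori $\fs\subset L$ with
\begin{equation}\label{eq:span}
L=\fh+C(\fs),
\end{equation}
choose one of largest dimension. The zero torus shows that there is one. The centralizers form a bundle $\mathcal M$ of restricted Lie algebras over $B$. The solvable radical of its geometric generic fibre is defined over the perfect closure of $K(B)$. Moreover, having a nonzero abelian ideal is a closed condition on the geometric fibres of a bundle of Lie algebras. Hence there are a dense open $B^\circ\subset B$, a finite radicial surjection $B_1\to B^\circ$, and a subbundle $\mathcal R\subset\mathcal M_{B_1}$ of restricted ideals whose geometric fibres are the radicals. Condition \eqref{eq:span} is open, so we may assume that it holds on $B^\circ$. Replacing $\fs$ by its image under a $K$-point of $B^\circ$, we may also assume that the inclusion of $\fs$ lies in $B^\circ$.

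Put $M=C(\fs)$ and let $\fr$ be its radical over $K$, which is a restricted ideal. If $\fr=M$, then $C(\fs_\eta)$ is solvable, and the proposition follows from (b) and \eqref{eq:span}. So suppose that $\fr\neq M$. We will find a torus $\fs'\supsetneq\fs$ such that, at the generic point $\eta$ of its own family $B'$,
\begin{equation}\label{eq:bigger}
C(\fs_\eta)\subset\fh+C(\fs'_\eta).
\end{equation}
Here $\fs_\eta$ now denotes the image of $\fs$ in $\fs'_\eta$. By openness we have $L_\eta=\fh+C(\fs_\eta)$. So \eqref{eq:bigger} implies that a general $K$-point of $B'$ gives a torus which satisfies \eqref{eq:span} and is larger than $\fs$. This contradiction will end the proof.

\emph{Step 3: the case where $\fs$ is not a maximal torus of $\fr$.} Take a torus $\fs'$ with $\fs\subsetneq\fs'\subset\fr$. Over the connected scheme $B'\times_BB_1$ we have a family of restricted homomorphisms $\fs'\to\mathcal M/\mathcal R$, which vanishes at one point. Zero is an isolated solution of $h^{[p]}=h$, and the equation is \'etale there. So the vanishing locus is open and closed, and the family vanishes identically. The restricted ideal $J$ of $C(\fs_\eta)$ generated by $\fs'_\eta$ is therefore solvable. It is stable, and the weight decomposition gives $C(\fs_\eta)=C(\fs'_\eta)+J$. Applying (b) to a maximal torus of $J$ which contains $\fs'_\eta$ yields \eqref{eq:bigger}.

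\emph{Step 4: the case where $\fs$ is a maximal torus of $\fr$.} As $\fs$ is central in $M$, every element of $\fr$ has an iterated $p$-th power in $\fs$. By Theorem \ref{thm:toral}, $M/\fr$ has a nonzero toral element. Replacing a lift by a high iterated $p$-th power, we find $h\in M\setminus\fr$ with $h^{[p]}-h\in\fs$. Then $\fs'=\fs+Kh$ is a torus. The image of $h$ in $\fs'_\eta$ splits $C(\fs_\eta)$ into stable eigenspaces $E_i$, $i\in\mathbb F_p$, with $E_0=C(\fs'_\eta)$. If $y\in E_i$, then $(\ad y)^2$ kills the image of $h$, so $y^{[p]}\in E_0$. Now (a) yields \eqref{eq:bigger}.
\end{proof}

In the remaining case one can escape from $\fh$ over the field of definition, by linear algebra.

\begin{lemma}\label{lem:transversal}
Let $L$ be a restricted Lie algebra over an infinite field, and $\fh$ a maximal proper restricted subalgebra. Suppose that $L=\fh+\ft$ for some torus $\ft$ over an extension field. Then either $\fh$ is an ideal and $L/\fh$ is a torus, or there is an $e\in L$ with $e\notin\fh+\langle e^{[p]}\rangle$.
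\end{lemma}

\begin{proof}
Put $V=L/\fh$. Over a field which splits $\ft$, the algebra $\fh$ is spanned by elements $y-d$, where $d\in\ft$ and $y$ is a weight vector, of weight $\alpha$ say. For $t\in\ft$ we have $[y-d,t]=-\alpha(t)y$. Since $\ft$ surjects onto $V$, these elements act on $V$ with rank at most one.

Let $V'$ be the last term of the sequence $V\supset\fh V\supset\fh\fh V\supset\cdots$. If $V'=0$, then $\fh$ kills a nonzero vector of $V$. Its normalizer is then strictly larger than $\fh$, so $\fh$ is an ideal by maximality, and $L/\fh$ is a torus.

Suppose that $V'\neq0$. Take a basis of $\fh$, over the larger field, made of elements as above. Choose a nonzero $v\in V'$, over the ground field, which is killed by none of the basis elements that act nontrivially on $V'$. Then $\fh v=\fh V'=V'$, so $xv=v$ for some $x\in\fh$. Replacing $x$ by an iterated $p$-th power, we may assume that $\ad x$ is semisimple. Then $v$ lifts to an $e\in L$ with $[x,e]=e$. As $(\ad e)^2x=0$, the element $x$ centralizes $\langle e^{[p]}\rangle$. So the image of $\langle e^{[p]}\rangle$ in $V$ is killed by $x$ and does not contain $v$.
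\end{proof}

\section{Saturating torsors}

\subsection{Large families of dormant forms}

Let $\fl$ be a restricted Lie algebra over $U$ and $\fh\subset\fl_F$ a restricted subalgebra.

\begin{definition}
The pair $(\fl,\fh)$ \emph{has large families} if there is a constant $c$ with the following property. There are complete noetherian local $k$-algebras $(R,\fm)$ with residue field $k$ and of arbitrarily large dimension, each carrying a dormant form $A\equiv0\pmod\fm$, such that the closed subset of $\Spec R$ where $A$ takes values in $\fh$ has dimension at most $c$.
\end{definition}

\begin{proposition}\label{prop:gluing}
If some invariant subvariety $Y$ of $L=\fl_K$ escapes $\fh_K$, then $(\fl,\fh)$ has large families.
\end{proposition}

\begin{proof}
\emph{Step 1: fixed choices.} For $y\in Y$ write $y_i=y^{[p]^i}$. After shrinking $Y$ we may assume that it is affine, that $y_0,\dots,y_{m-1}$ are everywhere linearly independent, and that
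\[
y_m=\sum_{\nu\leq i<m}c_i(y)\,y_i
\]
for regular functions $c_i$, with $c_\nu$ invertible. If $y_m=0$ we put $\nu=m$. Since $Y$ escapes $\fh$, we may also assume that there is a morphism $\lambda\colon Y\to L^\vee$ such that $\lambda(y)$ kills $\fh$ and all $y_i$ with $i\geq1$, and takes the value $1$ on $y_0$. In particular $\nu\geq1$.

Choose $e\in Y(K)$. By N\'eron's smoothening \cite[3.1, Theorem 3]{BLR}, $Y$ has a smooth affine model $\mathcal Y$ over $k[[\tau]]$ in which $e$ extends to a section. The coordinates of $y_i$ and $\lambda$, and the functions $c_i$ and $c_\nu^{-1}$, become regular on $\mathcal Y$ after multiplication by a fixed power $\tau^b$.

Extend $\fl$ to a restricted Lie algebra over $X\setminus\xi$. Put $\Lambda=L\otimes_Kk((s))$. Let $\mathcal V\subset\Lambda$ be the space of those $A$ for which $A\,ds$ is a section of $\varphi^*\fl\otimes\Omega^1$ over $\tilde X\setminus\xi$. Define $\mathcal W$ in the same way using $ds^{\otimes p}$. Then $\psi(\mathcal V\otimes R)\subset\mathcal W\otimes R$ for every $R$.

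Choose a $k[[\tau]]$-lattice $L_1\subset L$ which is a restricted subalgebra, and put $\Lambda_1=L_1\otimes k[[s]]$. Taking $L_1$ small enough, we may assume that $\Lambda_1$ meets $\mathcal V$ and $\mathcal W$ trivially, and that the vector fields $[x,\cdot\,]$ with $x\in L_1$ extend to $\mathcal Y$. Coherent cohomology of $\tilde X$ is finite-dimensional, so
\begin{equation}\label{eq:decomposition}
\Lambda=\mathcal V\oplus W\oplus\Lambda_1
\end{equation}
with $W$ of finite dimension. Below, ``bounded'' means bounded in terms of these choices.

\emph{Step 2: a formal solution.} Let $d\geq1$ and $d'=p^{\nu-1}d$. Let $(R_0,\fm)$ be the power series ring over $k$ in the coefficients $a_j,b_{ij}$ of
\[
f_0=\sum_{\substack{1\leq j\leq d\\ j\not\equiv1\ (p)}}a_js^{-j},\qquad u_i=\sum_{1\leq j\leq d'}b_{ij}s^{-j}\quad(\nu\leq i<m).
\]
Put $f_i=s^{p-1}f_{i-1}^p$ for $0<i<\nu$, so that
\begin{equation}\label{eq:lower}
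\partial^{p-1}f_0=0,\qquad f_{i-1}^p+\partial^{p-1}f_i=0\quad(0<i<\nu).
\end{equation}
We look for a point $y\in\mathcal Y(R_0[[s]])$ congruent to $e$ modulo $\fm$, and for
\[
A_1\in L_1\otimes R_0[[s]],\qquad\varepsilon\in s^{p-1}L_1\otimes R_0[[\tau]],\qquad g_i\in R_0[[\tau]]\quad(\nu\leq i<m)
\]
with coefficients in $\fm$. Putting $f_i=u_i+s^{p-1}g_i$ for $\nu\leq i<m$ and $a=\sum_{i<m}f_iy_i$, we require the following.
\begin{enumerate}
\item[(i)] $\psi(A_1)=0$.
\item[(ii)] $\partial y+[A_1,y]=0$.
\item[(iii)] For $\nu\leq i<m$, the series $\Phi_i=f_{i-1}^p+c_i(y)f_{m-1}^p+\partial^{p-1}f_i$ has only terms of negative degree.
\item[(iv)] $A:=A_1+\varepsilon+a$ has no component along $\Lambda_1$ in \eqref{eq:decomposition}.
\end{enumerate}
By (ii) and the independence of the $y_i$, the $c_i(y)$ are killed by $\partial$. So $\Phi_i\in R_0((\tau))$.

Suppose that we have a solution modulo $\fm^j$, with $j\geq1$. Since the $f_i$ vanish modulo $\fm$, condition (iii) determines lifts of the $g_i$ modulo $\fm^{j+1}$. For the same reason $a$ is then determined modulo $\fm^{j+1}$, however we lift $y$.

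Next take any lift $A'$ of $A_1$. By \eqref{eq:horizontal}, $\psi(A')$ is killed by $\partial$, so it lies in $L_1\otimes\fm^j/\fm^{j+1}$. By \eqref{eq:linear}, $A'+s^{p-1}\psi(A')$ satisfies (i). We may still change this lift by $\partial\Lambda_1\otimes\fm^j/\fm^{j+1}$. As $\Lambda_1=\partial\Lambda_1\oplus s^{p-1}L_1$, we can use this freedom and the lift of $\varepsilon$ to achieve (iv).

Finally take any lift $y'$ of $y$, using the smoothness of $\mathcal Y$. Let $T\subset L$ be the relative tangent space of $\mathcal Y$ along $e$, a free $k[[\tau]]$-module. By the choice of $L_1$, the vector $z=\partial y'+[A_1,y']$ lies in $T\otimes k[[s]]\otimes\fm^j/\fm^{j+1}$. By \eqref{eq:horizontal} and (i) we have $\partial^{p-1}z=0$, so $z=\partial z'$ with $z'$ in the same module. Then $y'-z'$ satisfies (ii). In the limit we obtain a solution over $R_0$.

\emph{Step 3: counting equations.} Let $R$ be the quotient of $R_0$ by the coordinates of the $W$-component of $A$ and by the coefficients of the $\Phi_i$. All the $f_i$ have poles of order at most $d'$ in $s$, so each $\Phi_i$ has at most $d'+b$ nonzero coefficients. By Krull's principal ideal theorem,
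\[
\dim R\geq(1-1/p)\,d-1-\dim W-mb.
\]
This tends to infinity with $d$. From now on we work over $R$, where $A\in\mathcal V\otimes R$.

\emph{Step 4: $A\,ds$ is dormant.} By \eqref{eq:abelian}, \eqref{eq:lower} and the vanishing of the $\Phi_i$, we have $\psi(A_1+a)=0$. Let $I\subset R$ be the ideal generated by the coefficients of $\varepsilon$. By \eqref{eq:linear},
\[
\psi(A)\equiv-s^{1-p}\varepsilon\pmod{\fm I}.
\]
In $\Lambda\otimes I/\fm I$, the left side lies in $\mathcal W\otimes I/\fm I$ and the right side in $\Lambda_1\otimes I/\fm I$. So both are zero, and $I=\fm I$. By Nakayama's lemma $\varepsilon=0$, and therefore $\psi(A)=0$.

\emph{Step 5: the locus where $A$ takes values in $\fh$.} Let $\mathfrak p$ be a prime in this locus, and work over $R/\mathfrak p$. Applying $\lambda(y)$ to $A=A_1+a$ gives $f_0=-\lambda(y)(A_1)$. So $f_0,\dots,f_{\nu-1}$ have poles of bounded order. If $\nu<m$, let $\mu\geq0$ be the largest pole order among $f_\nu,\dots,f_{m-1}$. The equation $\Phi_\nu=0$ shows that $f_{m-1}^p$ has a pole of order at most $\mu+O(1)$. The equations $\Phi_i=0$ with $i>\nu$ then show the same for $f_\nu^p,\dots,f_{m-2}^p$. Hence $p\mu\leq\mu+O(1)$, and $\mu$ is bounded. So $\mathfrak p$ contains all but a bounded number of the variables $a_j,b_{ij}$, and $\dim R/\mathfrak p$ is bounded.
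\end{proof}

\begin{corollary}\label{cor:large}
Suppose that $\fh$ is a maximal proper restricted subalgebra of $\fl_F$, and is not an ideal whose quotient is a torus. Then $(\fl,\fh)$ has large families.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:gluing} and \ref{prop:dichotomy}, we may assume that $\fl_F=\fh+\ft$ for a torus $\ft$ over some extension of $F$. Lemma \ref{lem:transversal} gives an $e\in\fl_F$ with $e\notin\fh+\langle e^{[p]}\rangle$. Let $\mathfrak c\subset\fl$ be the subbundle with generic fibre $\langle e\rangle$. It is abelian, so the point $\{e\}$ is an invariant subvariety of $\mathfrak c_K$. By Proposition \ref{prop:gluing}, the pair $(\mathfrak c,\fh\cap\mathfrak c_F)$ has large families. The same forms serve for $(\fl,\fh)$.
\end{proof}

\subsection{Reductions in families}

Let $G$ be a finite $k$-group scheme and $N$ a normal subgroup of height one. The subgroups of $G$ of order at most a given integer are parametrized by a projective $k$-scheme $\mathcal H$, closed in the Hilbert scheme of $G$.

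\begin{lemma}\label{lem:closed}
Let $Z$ be a noetherian $k$-scheme and $Q$ a $G$-torsor on $U\times Z$ such that $Q/N$ is pulled back from a saturated torsor on $U$. Let $\Sigma\subset Z\times\mathcal H$ be the set of points at which the geometric fibre of $Q$ reduces to the corresponding subgroup. Then $\Sigma$ is closed.
\end{lemma}

\begin{proof}
Let $H'$ be the universal subgroup. Reductions are sections of the finite locally free scheme $Q/H'$ over $U\times Z\times\mathcal H$. If $\mathcal O$ is a discrete valuation ring over $k$, then $U_{\mathcal O}$ is normal, so a generic section of a finite $U_{\mathcal O}$-scheme extends. Hence $\Sigma$ is stable under specialization, and it is enough to show that it is locally closed.

The condition $H'N=G$ says that $\mathcal O(G/H')\to\mathcal O(N)$ is injective on the fibre, so it defines an open subscheme $\mathcal H^\circ$. By saturation, $\Sigma\subset Z\times\mathcal H^\circ$. As $N$ has height one, over $\mathcal H^\circ$ the $p$-th power of any function $f$ on $Q/H'$ is a function on the base. A geometric fibre has a section if and only if all these $f^p$ are $p$-th powers on that fibre of $U\times Z\times\mathcal H^\circ$. This means that their differentials along $U$ vanish identically there, which is a closed condition on $Z\times\mathcal H^\circ$.
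\end{proof}

\subsection{Existence of saturated lifts}

\begin{theorem}\label{thm:main}
Let $G$ be a finite $k$-group scheme and $N$ a normal subgroup of height one on which every character of $G^0$ is trivial. If a surjection $\pi(U)\to G/N$ lifts to a homomorphism $\pi(U)\to G$, then it lifts to a surjection $\pi(U)\to G$.
\end{theorem}

\begin{proof}
Choose a lift whose image $H$ has the largest possible order, and let $P$ be the corresponding pointed torsor. Suppose that $H\neq G$. As $HN=G$, we have $H\cap N\neq N$. Let $\fl$ be the twist of $\Lie N$ by $P$, and let $\fh_0\subsetneq\fl$ be the twist of $\Lie(H\cap N)$ by the reduction of $P$ to $H$.

We first find a subalgebra $\fh\supset\fh_{0,F}$ to which Corollary \ref{cor:large} applies. Let $N'\subset N$ be the subgroup whose restricted Lie algebra is generated by $\Lie(H\cap N)$ and the commutators of $\Lie N$. It is normalized by $H$ and $N$, hence by $G$. If $N'=N$, then any maximal proper restricted subalgebra containing $\fh_{0,F}$ will do. Suppose that $N'\neq N$. If $N/N'$ were of multiplicative type, it would be central in $G^0/N'$. We would get
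\[
G^0/N'=(N/N')\times(H^0N'/N'),
\]
and $G^0$ would have a character which is nontrivial on $N$. So the abelian algebra $\Lie(N/N')$ is not spanned by its $p$-th powers. The same holds for its twist over $F$. We take for $\fh$ the preimage of a hyperplane which contains these $p$-th powers.

Let $c$ be the constant for $(\fl,\fh)$, and let $\mathcal H$ parametrize the subgroups of order at most that of $H$. Corollary \ref{cor:large} gives a ring $R$ with $\dim R>c+\dim\mathcal H$ and a dormant form $A$ over it. Dividing by a minimal prime, we may assume that $R$ is a domain. Let $\Sigma\subset\Spec R\times\mathcal H$ be the closed subset attached to $P_A$ by Lemma \ref{lem:closed}, with its reduced structure.

If $P$ reduces to a subgroup $H'$, then $H'N=G$. So $H'$ contains $G(k)$, the reduction is pointed, and $H'\supset H$. The fibre of $\Sigma$ over the closed point of $\Spec R$ is thus the single point $H$. As $\Sigma$ is proper over $R$, it is a local scheme, and
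\[
\dim\Sigma\leq\dim\mathcal H+\dim\Sigma_H,
\]
where $\Sigma_H\subset\Spec R$ is the fibre over $H\in\mathcal H$.

At a geometric point of $\Sigma_H$, the scheme $\varphi^*P/H$ has a section which is horizontal for $\nabla+A$. This scheme is radicial over a reduced curve, so it has only one section. That section comes from the reduction of $P$, and is also horizontal for $\nabla$. So at such a point $A$ takes values in $\fh_0$. It follows that $\dim\Sigma_H\leq c$. Hence $\Sigma$ does not dominate $\Spec R$.

The form $A$ is defined, and dormant, over a finitely generated $k$-subalgebra $R_1\subset R$. By Lemma \ref{lem:closed} and the properness of $\mathcal H$, the points of $\Spec R_1$ at which $P_A$ reduces to a subgroup in $\mathcal H$ form a closed set. It misses the generic point. A $k$-point outside it gives a $G$-torsor $P'$ on $U$ with $P'/N=P/N$. Since $N$ is infinitesimal, the marked point of $P/N$ lifts to $P'$. The resulting lift $\pi(U)\to G$ has an image of larger order than $H$, a contradiction.
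\end{proof}

\begin{corollary}\label{cor:abhyankar}
Let $G$ be a finite $k$-group scheme and $\Gamma=G/G^0$. Suppose that $G^0$ has no nontrivial character, and that $G^0/S$ has height one for some solvable subgroup $S\subset G^0$ which is normal in $G$. Then every surjection $\pi(U)\to\Gamma$ lifts to a surjection $\pi(U)\to G$. In particular, $G$ is a quotient of $\pi(U)$ if and only if $\Gamma/p(\Gamma)$ can be generated by $2g+n-1$ elements.
\end{corollary}

\begin{proof}
As $k$ is perfect, $G/S\to\Gamma$ is split by the reduced subgroup. So Theorem \ref{thm:main} gives a surjective lift to $G/S$. Refine $S$ by a chief series of $G$. By induction and Theorem \ref{thm:main}, it is enough to show that torsors lift through a minimal normal subgroup $E$ which is infinitesimal and solvable.

The Frobenius kernel of $E$, the restricted subalgebra generated by the commutators, and (in the abelian case) the span of the $p$-th powers are all preserved by conjugation. So $E$ is commutative of height one, and $\Lie E$ either has zero $p$-map or is a torus. The obstruction to lifting lies in $H^2_{\mathrm{fppf}}(U,\mathcal E)$ for a twist $\mathcal E$ of $E$.

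In the first case $\mathcal E$ is the Frobenius kernel of a vector bundle, so this group vanishes because $U$ is affine. In the second case the identity component acts trivially on $E$, so $\mathcal E$ is the twist by the \'etale $\Gamma$-cover $V\to U$. The Artin--Milne sequence \cite[\S2]{AM} identifies $H^2_{\mathrm{fppf}}(U,\mathcal E)$ with the cokernel of $1-\mathcal C$ on
\[
\Hom_\Gamma\big(\Hom(E,\Gm),\,\Omega^1(V)\big),
\]
where $\mathcal C$ is the Cartier operator. Bounding the poles exhibits this space as a union of finite-dimensional $\mathcal C$-stable subspaces. On each of them $1-\mathcal C$ is surjective, as $k$ is algebraically closed. So the obstruction vanishes again.

The last assertion follows from Theorem \ref{thm:RH}.
\end{proof}

\begin{corollary}\label{cor:characters}
Let $G=G^0\rtimes\Gamma$ with $G^0$ of height one, and let $D\simeq\mu_p^r$ be the largest quotient of multiplicative type of $G^0$. Suppose that $(\Lie G)^\Gamma\to\Lie D$ is surjective. This holds, for instance, if $\Gamma$ has order prime to $p$ and acts trivially on $D$. Then $G$ is a quotient of $\pi(U)$ if and only if $r\leq\gamma+n-1$ and $\Gamma/p(\Gamma)$ can be generated by $2g+n-1$ elements.
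\end{corollary}

\begin{proof}
Let $N$ be the kernel of $G^0\to D$, so that $G/N=D\times\Gamma$. By Kummer theory $H^1_{\mathrm{fppf}}(U,\mu_p)\simeq(\mathbb Z/p)^{\gamma+n-1}$. A subgroup of $D\times\Gamma$ which surjects onto both factors is the whole group. So, by Theorem \ref{thm:RH}, the two conditions say exactly that $G/N$ is a quotient of $\pi(U)$.

By Lemma \ref{lem:layer}, a maximal torus of $(\Lie G)^\Gamma$ surjects onto $\Lie D$. Surjections of tori split over $k$, so $G\to G/N$ has a section. Now Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Examples and non-examples}

\begin{example}\label{ex:simple}
Let $N$ be any non-abelian simple infinitesimal group, in any characteristic, and let $\Gamma$ be any finite group acting on it. Then $N$ has height one and no characters. So every connected \'etale $\Gamma$-cover of $U$ carries an equivariant $N$-torsor which is saturated as an $N\rtimes\Gamma$-torsor on $U$. For $p$ odd, one can take $\Lie N=\mathfrak{sl}_2$ and $\Gamma=\mathrm{SL}_2(\mathbb F_p)$. Here $\Gamma$ preserves no nonzero proper subspace of $\Lie N$.
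\end{example}

\begin{example}
The hypothesis on characters in Theorem \ref{thm:main} cannot be dropped, since $\mathbb A^1$ has no nontrivial $\mu_p$-torsor. It does allow $N$ itself to have characters. Let $\Lie G$ have basis $h,e,t$, with $t$ central and
\[
[h,e]=e,\qquad h^{[p]}=h,\qquad e^{[p]}=t^{[p]}=t.
\]
The subgroup $N$ with Lie algebra $ke+kt$ is isomorphic to $\alpha_p\times\mu_p$, and every character of $G$ is trivial on it.
\end{example}

\begin{example}
Theorem \ref{thm:toral} depends on the ground field. Over a field of odd characteristic which carries a quaternion division algebra, the quaternions of trace zero form a simple restricted Lie algebra without nonzero toral elements.
\end{example}

\begin{remark}\label{rem:projective}
Suppose it were known that torsors on $U$ lift along every surjection of infinitesimal groups. Then Otabe's question would have a positive answer for $U$. Indeed, let $G$ be infinitesimal, with largest quotient of multiplicative type $D$. His condition on the character group says that $D$ is a quotient of $\pi(U)$. The chief factors of $G$ inside the kernel of $G\to D$ have height one and are killed by all characters, so Theorem \ref{thm:main} would apply to each of them in turn.
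\end{remark}

\begin{thebibliography}{OTZ}

\bibitem[AM]{AM} M. Artin and J. S. Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. \textbf{35} (1976), 111--129.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[Har]{Har} D. Harbater, \emph{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. \textbf{117} (1994), 1--25.

\bibitem[Kat]{Kat} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Kre]{Kre} V. A. Kreknin, \emph{Solvability of Lie algebras with a regular automorphism of finite period}, Dokl. Akad. Nauk SSSR \textbf{150} (1963), 467--469.

\bibitem[Nor]{Nor} M. V. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.

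\bibitem[Ot1]{Ot1} S. Otabe, \emph{On a purely inseparable analogue of the Abhyankar conjecture for affine curves}, Compos. Math. \textbf{154} (2018); arXiv:1705.05979.

\bibitem[Ot2]{Ot2} S. Otabe, \emph{An embedding problem for finite local torsors over twisted curves}, arXiv:1903.00726.

\bibitem[OTZ]{OTZ} S. Otabe, F. Tonini and L. Zhang, \emph{A generalized Abhyankar's conjecture for simple Lie algebras in characteristic $p>5$}, arXiv:2003.03240.

\bibitem[Pop]{Pop} F. Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. \textbf{120} (1995), 555--578.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. \textbf{116} (1994), 425--462.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 341--346.

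\bibitem[SF]{SF} H. Strade and R. Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, 1988.

\bibitem[Win]{Win} D. J. Winter, \emph{On groups of automorphisms of Lie algebras}, J. Algebra \textbf{8} (1968), 131--142.

\end{thebibliography}

\end{document}
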